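\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cR}{\mathcal{R}}
\begin{document}

\title{Strategy-proofness on personalized connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We characterize all strategy-proof rules over a finite set of alternatives when every agent has her own domain of strict preferences. The only assumption is a connectedness condition. It is met, among others, by unrestricted preferences, by single-peaked and single-dipped preferences on arbitrary agent-specific networks, and by distance-based preferences on a line. We impose neither unanimity, nor tops-onlyness, nor minimal richness, nor any condition on the range. Every strategy-proof rule arranges its range in a tree, possibly with one hub controlled by a single agent, holds a committee vote on each edge, and selects the unique alternative that beats all its neighbors. Two coalitions that can defeat an alternative in different directions must share an agent who is single-peaked on the three alternatives involved. It follows that all strategy-proof rules are group strategy-proof, and we obtain a necessary and sufficient condition for the Gibbard--Satterthwaite impossibility. For finite sets of alternatives, the characterizations of Moulin (1980), Manjunath (2014), and Alcalde-Unzu, Gallo, and Vorsatz (2024) are special cases.
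\end{abstract}

\textit{JEL-Numbers:} D70, D71, D82.

\section{Introduction}

\subsubsection*{Motivation and main results}

A planner who has to site a public facility usually knows something about each person affected, but seldom the same thing about all of them. One resident is known to want the facility nearby, another to want it far away, and about a third nothing is known. Without any such information, every strategy-proof rule with three or more outcomes is dictatorial (Gibbard, 1973; Satterthwaite, 1975). We ask which rules become available when the planner uses what she knows.

Alcalde-Unzu, Gallo, and Vorsatz (2024) answer this question for one information structure: the alternatives lie on a line, and it is known who is single-peaked and who is single-dipped. They also show that removing a single admissible preference can invalidate their answer. Alcalde-Unzu and Vorsatz (2023) pose the question for arbitrary personalized domains and find a necessary condition, which they point out is not a characterization.

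We give a complete answer for all \emph{pairwise connected} domains. In the basic version of this condition, an agent can pass from any of her preferences to any other by swapping consecutive alternatives, and she can do so without disturbing any one given comparison on which the two preferences agree. The domains of different agents may be unrelated, and there may be alternatives that nobody can rank first.

Our main result (Theorem 1) states that a rule on such a domain is strategy-proof if and only if it is the rule of a \emph{voting graph}. The vertices of this graph are the possible outcomes. The graph is a tree, or a complete graph (the hub) with trees attached. On each edge a committee decides between the two endpoints, and one agent decides all edges of the hub. The outcome is the alternative that beats all its neighbors. The only further requirement concerns two edges $\{x,y\}$ and $\{z,y\}$ that are not both in the hub: a coalition that makes $x$ beat $y$ and a coalition that makes $z$ beat $y$ must share an agent who never ranks $y$ below both $x$ and $z$.

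The theorem has three kinds of consequences. First, strategy-proofness and group strategy-proofness coincide on all these domains. Second, single-peakedness is the only way around the Gibbard--Satterthwaite impossibility. A non-dictatorial strategy-proof rule with three or more outcomes exists exactly when some agent is single-peaked on some triple, and another agent can rank the middle alternative and one of the extremes either way (Corollary 1). Third, we obtain the strategy-proof rules for locating a facility with both supporters and opponents on every pairwise connected subdomain on the line, also when some types are private, and on every network (Corollaries 3 and 4). For finitely many sites in Euclidean space, we show that non-dictatorial rules have a collinear range unless four sites form a rectangle (Corollary 5).

\subsubsection*{Related literature}

Barber\`a (2011) surveys strategy-proofness on restricted domains. On a line, the strategy-proof rules are generalized medians if all agents are single-peaked (Moulin, 1980), and they have at most two outcomes if all are single-dipped (Barber\`a, Berga, and Moreno, 2012; Manjunath, 2014). If types are private, dictatorship returns (Achuthankutty and Roy, 2018). Alcalde-Unzu, Gallo, and Vorsatz (2024) combine known types in a two-step procedure, and Gallo (2024) adds anonymity within types. Distance-based versions of these preferences are studied by Mass\'o and Moreno de Barreda (2011) and Feigenbaum and Sethuraman (2015). We assume finitely many alternatives, so we do not recover the parts of this literature that deal with infinite sets.

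The closest general result for personalized domains is in Alcalde-Unzu and Vorsatz (2023). They prove the Gibbard--Satterthwaite impossibility for domains defined by fixed pairwise comparisons, and deduce that every strategy-proof rule first collects some information and then applies a dictatorial or two-valued subrule. Which subrules can be combined is left open. Theorem 1 settles this on pairwise connected domains, and their impossibility is a case of Corollary 1.

Connected domains have mostly been studied with a common domain and unanimous rules. Our condition extends the pairwise no-restoration property (Property P) of Kumar et al.\ (2021b), who show that it makes unanimous locally strategy-proof rules group strategy-proof. It is weaker than the conditions under which local incentive constraints imply global ones (Sato, 2013; Kumar et al., 2021a). Barber\`a, Berga, and Moreno (2010) give other sufficient conditions for group strategy-proofness. Chatterji, Sanver, and Sen (2013) and Chatterji and Zeng (2023) derive weak forms of single-peakedness on a tree from the existence of well-behaved unanimous rules. Rules with a dictated part and trees attached occur on particular common domains in Schummer and Vohra (2002), Reffgen (2015), and Chatterji et al.\ (2022); see also Peters, Roy, and Sadhukhan (2021). Those rules depend only on the agents' top alternatives, which may carry no relevant information in our setting. To our knowledge, no characterization was available for a general class of personalized domains without unanimity or richness.

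We borrow several ideas. Committees come from Barber\`a, Sonnenschein, and Zhou (1991). Our compatibility condition combines the intersection property of Barber\`a, Mass\'o, and Neme (1997) and Nehring and Puppe (2007) with the never-worst restriction of Sen (1966). The proof uses option sets (Barber\`a and Peleg, 1990) and a discrete version of the Reeb graph of a function, in the spirit of the topological approach of Baryshnikov (1993). It does not rely on any earlier characterization or impossibility theorem.

\subsubsection*{Remainder}

Section 2 sets up the model, Section 3 contains the results, and Section 4 discusses their limits. The Appendix collects the proofs.

\section{The model}

There are a finite set of alternatives $X$ and a set of agents $N=\{1,\dots,n\}$. A preference $R_i$ is a linear order on $X$, with strict part $P_i$. We write $xyz$ for the ranking that puts $x$ above $y$ and $y$ above $z$. Agent $i$ has a non-empty set $\cR_i$ of admissible preferences, and $\cR=\times_{i\in N}\cR_i$ is the domain. For $S\subseteq N$, we split a profile as $R=(R_S,R_{-S})$.

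A rule is a function $f:\cR\to X$, and $\Omega$ denotes its range. The rule is \emph{group strategy-proof} (GSP) if there are no non-empty $S\subseteq N$, profile $R$, and report $R'_S$ such that $f(R'_S,R_{-S})\,P_i\,f(R)$ for all $i\in S$. It is \emph{strategy-proof} (SP) if this holds for all $S$ with one member. It is \emph{dictatorial} if it always selects the best alternative in $\Omega$ of one fixed agent. Following Eliaz (2004), it satisfies \emph{preference reversal} if, whenever $f(R)=x\neq y=f(R')$, some agent $i$ has $x\,P_i\,y$ and $y\,P'_i\,x$.

Two preferences \emph{reverse} the pair $\{x,y\}$ if they rank $x$ and $y$ differently.

\begin{definition}
The domain $\cR$ is \emph{pairwise connected} if each $\cR_i$ is the vertex set of a graph, whose edges we call the \emph{steps} of agent $i$, such that:
\begin{itemize}
\item[(C1)] The pairs reversed by any one step are disjoint.
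\item[(C2)] Each of the graphs is connected. For all $i$ and all $x\neq y$, the preferences in $\cR_i$ that rank $x$ above $y$, if there are any, induce a connected subgraph.
\item[(C3)] There are no agents $i\neq j$ and distinct alternatives $x,y,z,w$ such that a step of $i$ reverses $\{x,y\}$ and $\{z,w\}$, and a step of $j$ reverses $\{x,z\}$ and $\{y,w\}$.
\end{itemize}
\end{definition}

In the leading case every step is a \emph{swap} of two consecutive alternatives. Then (C1) and (C3) hold automatically, and (C2) is Property P for each agent. We allow simultaneous swaps in order to cover distance-based preferences, where several pairs may have the same midpoint.

We now introduce the main examples. A \emph{network} is a connected graph on $X$. A preference is \emph{single-peaked} on a network if, for each $t$, its $t$ best alternatives induce a connected subgraph. It is \emph{single-dipped} if its reverse is single-peaked. On a line these are the usual notions. If $X\subset\mathbb{R}^d$, consider a location $\theta\in\mathbb{R}^d$ whose distances to the alternatives are all different. Ranking nearer alternatives higher gives a \emph{Euclidean single-peaked} preference, and ranking them lower gives a \emph{Euclidean single-dipped} one.

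\begin{proposition}
The domain is pairwise connected if each $\cR_i$ is one of the following:
\begin{itemize}
\item[(a)] all preferences that respect a given, possibly empty, strict partial order;
\item[(b)] all single-peaked, or all single-dipped, preferences on a network;
\item[(c)] all Euclidean single-peaked, or all Euclidean single-dipped, preferences with locations in a non-empty open convex set, where $X\subset\mathbb{R}^d$ does not contain the four vertices of a rectangle;
\item[(d)] the union of two sets as in (a)--(c) that have a preference and its reverse in common.
\end{itemize}
The case, the partial order, the network, and the set of locations may all depend on the agent.
\end{proposition}

Case (a) includes unrestricted preferences. The proviso in (c) is void on a line. Case (d) includes an agent on a line who may be either single-peaked or single-dipped.

\section{Strategy-proof rules}

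We first construct a family of rules and show that they are immune to manipulation on any domain. We then show that there are no others if the domain is pairwise connected.

\subsection*{The structure of the committees}

For $x\neq y$, let $N(x,y)=N(y,x)$ be the set of agents who have admissible preferences ranking $x$ and $y$ either way. Only these agents have anything to report about the pair.

\begin{definition}
A \emph{committee} on $\{x,y\}$ is a family $W(x,y)$ of subsets of $N(x,y)$ that contains $N(x,y)$, does not contain $\emptyset$, and is closed under taking supersets within $N(x,y)$. We put
\[
W(y,x)=\{T\subseteq N(x,y): N(x,y)\setminus T\notin W(x,y)\}.
\]
Alternative $x$ \emph{beats} $y$ at $R$ if $\{i\in N(x,y):x\,P_i\,y\}\in W(x,y)$. The committee is \emph{dictated} by $k$ if $W(x,y)=\{S\subseteq N(x,y):k\in S\}$.
\end{definition}

The definition is symmetric in $x$ and $y$. At each profile exactly one of the two beats the other, and each does so at some profile.

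For $x,z\neq y$, let
\[
M(x,y,z)=\{i\in N(x,y)\cap N(z,y):\text{no }R_i\in\cR_i\text{ has both }x\,P_i\,y\text{ and }z\,P_i\,y\}.
\]
This set is empty if $x=z$. We call its members \emph{single-peaked on} $(x,y,z)$. The name is justified by Lemma 3 in the Appendix: on a pairwise connected domain, the admissible rankings of the triple for such an agent are exactly $xyz$, $yxz$, $yzx$, and $zyx$.

\begin{definition}
A committee on $\{x,y\}$ and a committee on $\{z,y\}$ are \emph{compatible} at $y$ if
\[
S\cap T\cap M(x,y,z)\neq\emptyset\quad\text{for all }S\in W(x,y)\text{ and }T\in W(z,y).
\]
\end{definition}

\begin{example}
A center $c$ is linked by roads to three suburbs $x,y,z$, and a village $v$ is linked only to $x$. The agents in $A=\{1,2,3\}$ may have any single-peaked preference on this network, and those in $D=\{4,5\}$ any single-dipped one. Let a suburb beat $c$ if it is preferred by all of $A$, or by two members of $A$ and one member of $D$. Let $v$ beat $x$ if it is preferred by all of $A$ and one member of $D$.

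For any two roads that meet, the agents who are single-peaked on the corresponding triple are those in $A$. The committees are compatible at $c$ because two majorities of $A$ intersect. They are compatible at $x$ because every coalition in $W(v,x)$ contains $A$ and every coalition in $W(c,x)$ meets $A$.
\end{example}

\subsection*{The structure of the voting graph}

\begin{definition}
A \emph{voting graph} is a graph $\Gamma$ on a non-empty set of alternatives, with a committee on each edge, such that:
\begin{itemize}
\item[(i)] $\Gamma$ is a tree, or it consists of a complete graph on a set $H$ with $|H|\geq3$, called the \emph{hub}, and of disjoint, possibly trivial, trees rooted at the elements of $H$.
\item[(ii)] If there is a hub, one agent $k$ dictates all its edges, and each element of $H$ is the best in $H$ for some preference in $\cR_k$.
\item[(iii)] If two edges meet at a vertex and are not both in the hub, their committees are compatible at that vertex.
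\end{itemize}
\end{definition}

\begin{proposition}
Let $\Gamma$ be a voting graph on any domain. At each profile, exactly one vertex beats all its neighbors. The rule that selects this vertex, called the \emph{rule of} $\Gamma$, satisfies preference reversal. If the domain is pairwise connected, every vertex is in its range.
\end{proposition}

\textbf{Continuation of Example 1:} The road network with the committees above is a voting graph without a hub. Suppose that agents 1 and 2 have their peak at $y$ and agent 3 has hers at $z$. Then $c$ beats $x$ and $z$. The outcome is $c$ if both members of $D$ have their dip at $y$, and it is $y$ otherwise.

For a voting graph with a hub, suppose that $c$ is unavailable. Let agent 1 dictate the hub $\{x,y,z\}$, attach $v$ to $x$, and let $v$ beat $x$ if agent 1 and at least two others prefer it. Condition (iii) holds because agent 1 is single-peaked on $(v,x,y)$ and on $(v,x,z)$.

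The next proposition is the central result.

\begin{proposition}
If the domain is pairwise connected and $f$ is SP, then $f$ is the rule of a voting graph on $\Omega$.
\end{proposition}

The idea of the proof is the following. We group the profiles with a given outcome into cells, and join two cells if one step of one agent leads from one to the other. When two agents take one step each, at most two cells are visited. Hence every cycle of cells is generated by cycles that single agents can traverse alone. An agent who can traverse a cycle can enforce each of its vertices whatever the others report, so there is at most one such agent. This produces the hub and the trees. Condition (C2) then turns each tree edge into a committee, and a chain argument shows that different cells have different outcomes.

\subsection*{The characterization}

\begin{theorem}
Let $\cR$ be pairwise connected. For a rule $f:\cR\to X$, the following statements are equivalent:
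\begin{itemize}
\item[(i)] $f$ is SP.
\item[(ii)] $f$ is GSP.
\item[(iii)] $f$ satisfies preference reversal.
\item[(iv)] $f$ is the rule of a voting graph.
\end{itemize}
\end{theorem}

Apart from the choice of a hub and its dictator, the domain enters statement (iv) only through the sets $N(x,y)$ and $M(x,y,z)$. A planner who knows what is admissible on pairs and triples can therefore list the remaining ingredients of all SP rules. Moreover, every SP rule can be run by asking each agent at most $|\Omega|-1$ pairwise questions.

The theorem also locates the boundary of the Gibbard--Satterthwaite impossibility.

\begin{corollary}
On a pairwise connected domain, there is a non-dictatorial SP rule with at least three outcomes if and only if there are alternatives $x,y,z$ and agents $i\neq j$ with $i\in M(x,y,z)$ and $j\in N(x,y)$.
\end{corollary}

In case (a) of Proposition 1, an agent who can rank $x$ above $y$ and can rank $z$ above $y$ can also do both at once. She is therefore single-peaked on no triple. This gives the Gibbard--Satterthwaite theorem and Theorem 1 of Alcalde-Unzu and Vorsatz (2023). The impossibility persists in any mixture of such agents with agents who may have any single-dipped preference on their own networks.

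Agents who are single-peaked on no triple can still matter, but only locally.

\begin{corollary}
Let $f$ be the rule of a voting graph, and let $B$ be a set of agents who are single-peaked on no triple. For each $R_{-B}$, the outcomes that $B$ can bring about are pairwise adjacent. Hence there are at most two of them, or they all lie in the hub.
\end{corollary}

This is the general form of the asymmetry found by Alcalde-Unzu, Gallo, and Vorsatz (2024), in whose model the single-dipped agents choose between at most two contiguous alternatives.

\subsection*{Single-peaked and single-dipped preferences}

We begin with the line. We allow arbitrary pairwise connected subdomains, as well as a third group $U$ of agents. This group may contain agents with unrestricted preferences and agents who may have any single-peaked or single-dipped preference.

\begin{corollary}
Let $X\subset\mathbb{R}$, let $\cR$ be pairwise connected, and let $N$ be partitioned into $A$, $D$, and $U$. Suppose that agents in $A$ have only single-peaked preferences, agents in $D$ have only single-dipped preferences, and agents in $U$ can rank every triple in all six ways. Then $f$ is SP if and only if it is the dictatorship of an agent in $U$, or there are alternatives $x_1<\dots<x_m$ and committees on the pairs $\{x_t,x_{t+1}\}$ such that:
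\begin{itemize}
\item[(i)] $S\cap T\cap A\neq\emptyset$ for all $1<t<m$, $S\in W(x_{t-1},x_t)$, and $T\in W(x_{t+1},x_t)$;
\item[(ii)] $f(R)$ is the first $x_t$ that beats $x_{t+1}$ at $R$, or $x_m$ if there is none.
\end{itemize}
\end{corollary}

Suppose that $U=\emptyset$ and that all preferences of the respective type are admissible. Then we obtain the two-step rules of Alcalde-Unzu, Gallo, and Vorsatz (2024) for finite $X$. Their left coalitions at $x_t$ are the sets $C\subseteq A$ with $C\in W(x_t,x_{t+1})$, and those at the pair $(x_t,x_{t+1})$ are the sets $C\subseteq A$ with $C\cup D\in W(x_t,x_{t+1})$. If $D$ is empty, these are generalized medians. If $A$ is empty, (i) forces $m\leq2$. By Proposition 1, the same description holds for distance-based preferences, even if the planner knows for each agent an open interval that contains her location.

\begin{corollary}
Fix a network. Let the agents in $A$ have all single-peaked preferences on it, and the remaining agents all single-dipped ones. Then the SP rules are the rules of the voting graphs, where $N(x,y)=N$ for all $x\neq y$, and condition (iii) of Definition 4 reads as follows. If the edges $\{x,y\}$ and $\{z,y\}$ are not both in the hub, then $y$ lies on every path of the network from $x$ to $z$, and any $S\in W(x,y)$ and $T\in W(z,y)$ share a member of $A$.
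\end{corollary}

In particular, on a network without a cut vertex, every SP rule is dictatorial or has at most two outcomes.

\begin{corollary}
Let $X\subset\mathbb{R}^d$ not contain the four vertices of a rectangle. Let each agent have all Euclidean single-peaked or all Euclidean single-dipped preferences, with locations anywhere in $\mathbb{R}^d$. Then every SP rule is dictatorial or has its range on a straight line.
\end{corollary}

Rectangles are also exceptional in \"Ozt\"urk, Peters, and Storcken (2014), who study Pareto efficient rules for single-dipped agents on a polygon. Corollary 5 allows both types of agents and any dimension, and does not assume efficiency.

\section{Concluding remarks}

On pairwise connected domains, strategy-proofness leaves room only for pairwise votes along a tree and for one dictated hub. None of the known ways out of the Gibbard--Satterthwaite impossibility on these domains needs a separate explanation: each rests on agents who are single-peaked on triples. We close by examining the assumptions.

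Connectedness matters. In Example 2 of Alcalde-Unzu, Gallo, and Vorsatz (2024), a new SP rule appears when the ranking $413$ is deleted from the single-dipped preferences over $\{1,3,4\}$. This deletion cuts $431$ off from $143$ and $134$, so the domain is no longer connected. The second part of (C2) is needed as well.

\begin{example}
Let $x<y<z$, and let both of two agents have the domain $\{xyz,yxz,yzx,zyx,zxy\}$. It is connected by swaps, but the two preferences that rank $x$ above $y$ are not adjacent. The rule that selects the larger of the two top alternatives is SP. It is one of the rules on semi-single-peaked domains in Chatterji, Sanver, and Sen (2013). Every alternative can be ranked last, so nobody is single-peaked on the triple and every voting graph on three vertices gives a dictatorship. Hence this rule is not the rule of a voting graph.
\end{example}

Condition (C3) separates our domains from multidimensional ones.

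\begin{example}
Let $X=\{0,1\}^2$, and let two agents have Euclidean single-peaked preferences. Conditions (C1) and (C2) hold. The rule in which agent 1 chooses the first coordinate and agent 2 the second is SP. At the locations $(0.6,0)$ and $(0,0.6)$ it selects $(1,1)$, although both agents prefer $(0,0)$ and can jointly obtain it. So the rule is not GSP.
\end{example}

It remains open to describe the SP rules on personalized domains that violate (C3), where we expect products of trees to appear. The same is true for indifferences, for infinite sets of alternatives, and for disconnected domains such as that of Alcalde-Unzu and Vorsatz (2018).

\section*{Appendix}

We start with three lemmas. The first two hold on every domain. In both, alternatives that are not required to differ may coincide. We need this in the proof of Proposition 3.

\begin{lemma}
Committees on $\{x,y\}$ and $\{z,y\}$ are compatible at $y$ if and only if there is no profile at which $x$ beats $y$ in the first and $z$ beats $y$ in the second.
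\end{lemma}

\begin{proof}
Suppose that there is such a profile, and let $S\in W(x,y)$ and $T\in W(z,y)$ be the supporters of $x$ and of $z$. Every agent in $S\cap T$ ranks $y$ below both, so she is not in $M(x,y,z)$.

Conversely, let $S\in W(x,y)$ and $T\in W(z,y)$ satisfy $S\cap T\cap M(x,y,z)=\emptyset$. Give each agent in $S\cap T$ a preference that ranks $y$ below both $x$ and $z$. Give each agent in $S\setminus T$ one that ranks $x$ above $y$, and each agent in $T\setminus S$ one that ranks $z$ above $y$. Then both $x$ and $z$ beat $y$.
\end{proof}

\begin{lemma}
Let $x_0,\dots,x_m$, with $m\geq1$, be alternatives such that $x_{t-1}\neq x_t$ for all $t$. Let $W_t$ be a committee on $\{x_{t-1},x_t\}$, and suppose that $W_t$ and $W_{t+1}$ are compatible at $x_t$ for all $0<t<m$. If $x_0$ beats $x_1$ in $W_1$ at $R$, and $x_m$ beats $x_{m-1}$ in $W_m$ at $R'$, then some agent $i$ satisfies
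\[
x_0\,P_i\,x_1\,P_i\cdots P_i\,x_m\qquad\text{and}\qquad x_m\,P'_i\,x_{m-1}\,P'_i\cdots P'_i\,x_0,
\]
and belongs to $M(x_{t-1},x_t,x_{t+1})$ for all $0<t<m$.
\end{lemma}

\begin{proof}
Let $S_1=\{i\in N(x_0,x_1):x_0\,P_i\,x_1\}$ and $S_{t+1}=S_t\cap M(x_{t-1},x_t,x_{t+1})$. We show by induction that $S_t\in W_t(x_{t-1},x_t)$. This holds for $t=1$ by assumption. Suppose that it holds for $t$ and fails for $t+1$. Then $T=N(x_t,x_{t+1})\setminus S_{t+1}$ belongs to $W_{t+1}(x_{t+1},x_t)$. But $S_t\cap T\cap M(x_{t-1},x_t,x_{t+1})=S_{t+1}\cap T=\emptyset$, which contradicts compatibility.

So $S_m\in W_m(x_{m-1},x_m)$. Since $x_m$ beats $x_{m-1}$ at $R'$, some $i\in S_m$ has $x_m\,P'_i\,x_{m-1}$. This agent also has $x_0\,P_i\,x_1$, and for $0<t<m$ she never ranks $x_t$ below both $x_{t-1}$ and $x_{t+1}$. Hence each of the two comparisons propagates along the sequence.
\end{proof}

\begin{lemma}
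If $\cR$ is pairwise connected and $i\in M(x,y,z)$, then the restrictions of the preferences in $\cR_i$ to $\{x,y,z\}$ are exactly $xyz$, $yxz$, $yzx$, and $zyx$.
\end{lemma}

\begin{proof}
The rankings $xzy$ and $zxy$ are excluded. Since $i\in N(x,y)\cap N(z,y)$, both $xyz$ and $zyx$ occur. By (C2) they are joined by steps, and by (C1) each step reverses at most one pair of the triple. Such a path must pass through $yxz$ and $yzx$.
\end{proof}

\subsection*{Proof of Proposition 1}

Call a path of steps \emph{direct} if it reverses only pairs that its endpoints rank differently. If any two preferences are joined by a direct path, (C2) holds. In (a) and (b) the steps are the swaps within $\cR_i$.

(a) If $R_i\neq R'_i$, some pair that is consecutive in $R_i$ is ranked the other way in $R'_i$. The partial order does not compare this pair, so swapping it is admissible. Repeating this gives a direct path.

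(b) Reversing all preferences preserves (C2), so we consider single-peaked preferences. First, let $R_i\neq R'_i$ have the same top. Let $Y$ be the longest initial segment on which the two lists agree, and let $z$ be the next alternative in $R'_i$. Then $z$ is linked to $Y$ in the network. Move $z$ up in $R_i$, one position at a time, until it follows $Y$. All initial segments stay connected, and each swap brings a pair into agreement with $R'_i$. Repeating this gives a direct path.

Next, let $x\,P_i\,y$. The alternatives ranked weakly above $x$ contain a path $z_0,\dots,z_r=x$ of the network that starts at the top $z_0$ of $R_i$. This path avoids $y$. If $r\geq1$, some single-peaked preference begins with $z_0,\dots,z_r$. We reach it by a direct path and then swap $z_0$ and $z_1$, keeping $x$ above $y$ throughout. By induction on $r$, we reach a preference with top $x$ in this way. Any two preferences with top $x$ are joined by a direct path, which proves the second part of (C2). The same argument without $y$ proves the first part.

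(c) Let a step join two preferences induced by admissible locations that are separated by exactly one of the bisecting hyperplanes of pairs of alternatives. The reversed pairs are mirror images in this hyperplane, so (C1) holds. Given two locations, perturb them so that the segment between them meets no intersection of two distinct bisectors. The segment then yields a direct path.

(d) Take the steps of both sets. For each $x\neq y$, one of the two common preferences ranks $x$ above $y$. So (C2) passes to the union.

Finally, only steps from (c) can violate (C3). Suppose that a reflection $s$ exchanges $x$ with $y$ and $z$ with $w$, and a reflection $s'$ exchanges $x$ with $z$ and $y$ with $w$. Then $s\circ s'$ exchanges $x$ and $w$, so it is not a translation and the two mirrors are not parallel. Thus $x,y,w,z$ form a parallelogram. Its diagonals have equal length because $s$ maps one onto the other. So it is a rectangle, which is excluded. \qed

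\subsection*{Proof of Proposition 2}

\textit{Step 1: Exactly one vertex beats all its neighbors.}

Fix a profile and direct each edge towards its winner. All cycles of $\Gamma$ lie in the hub, where the directions follow $R_k$. So there is no directed cycle, and some vertex $x_0$ beats all its neighbors. Let $x_0,\dots,x_m$ be a shortest path to another vertex. No two consecutive edges of it lie in the hub, so consecutive committees are compatible. By Lemma 1 and induction, $x_t$ beats $x_{t+1}$ for all $t<m$. In particular, $x_m$ is beaten.

\textit{Step 2: The rule $f$ of $\Gamma$ satisfies preference reversal.}

If $f(R)\neq f(R')$, apply Lemma 2 to a shortest path from $f(R)$ to $f(R')$.

\textit{Step 3: If the domain is pairwise connected, every vertex is an outcome.}

Suppose that one step of one agent changes the outcome. Apply Lemma 2 to a shortest path $x_0,\dots,x_m$ between the two outcomes. The step reverses every pair $\{x_{t-1},x_t\}$, so $m=1$ by (C1). Together with (C2), this shows that the range induces a connected subgraph of $\Gamma$.

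Now consider an edge outside the hub. Its removal splits $\Gamma$ into two sides, and by Step 1 the outcome lies on the side of the endpoint that wins. Each endpoint wins at some profile, so the range meets both sides and contains both endpoints. A hub vertex that lies on no such edge is the outcome when $k$ ranks it first in $H$. The case of a single vertex is trivial. \qed

\subsection*{Proof of Proposition 3}

A \emph{move} of agent $i$ goes from one profile to another by changing only her preference, along a step. A \emph{walk} is a sequence of consecutive moves. By (C2), any two profiles are joined by a walk. Let $O_i(R_{-i})=\{f(R_i,R_{-i}):R_i\in\cR_i\}$ be the option set of $i$. Two facts follow directly from SP:
\begin{itemize}
\item[(F1)] $f(R)$ is the best element of $O_i(R_{-i})$ according to $R_i$.
\item[(F2)] If a move of $i$ from $R$ to $R'$ changes the outcome from $x$ to $y$, then $x\,P_i\,y$ and $y\,P'_i\,x$.
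\end{itemize}

Call two profiles \emph{linked} if they have the same outcome and differ in the preference of at most one agent, not necessarily by a step. The classes of the equivalence relation generated by this are the \emph{cells}. Let $c(R)$ be the cell of $R$, and let $\lambda(u)$ be the outcome on cell $u$.

Let $G$ be the simple graph on the cells in which two distinct cells are adjacent if some move leads from one to the other. This graph is connected, and adjacent cells have different outcomes. Let $G_i(R_{-i})$ be the subgraph formed by the cells $c(R_i,R_{-i})$, $R_i\in\cR_i$, and by the edges that arise from moves of $i$ with $R_{-i}$ fixed. It is connected, and $\lambda$ maps its vertices bijectively onto $O_i(R_{-i})$. Its \emph{core} $K_i(R_{-i})$ is the union of all its subgraphs in which every vertex has degree at least two. The core may be empty.

A step of $i$ and a step of $j\neq i$, with all other preferences fixed, determine four profiles. We call them the corners of a \emph{square}.

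\textit{Step 1: A square has at most two outcomes and meets at most two cells.}

By (F2), the outcomes at the ends of a side are equal or form a pair reversed by the corresponding step. Four different outcomes would therefore violate (C3). Suppose that there are exactly three outcomes $x,y,z$, with $x$ occurring twice. Whether the two corners with outcome $x$ are adjacent or opposite, there are two parallel sides that join $x$ to $y$ and $x$ to $z$. This violates (C1). So there are at most two outcomes.

Two outcomes $x$ and $y$ cannot alternate around the square. Otherwise the same step of $i$, taken in the same direction, would lead once from $x$ to $y$ and once from $y$ to $x$, against (F2). Hence the corners with a given outcome are connected along sides, and they lie in one cell.

\textit{Step 2: If a step of $i$ from $R_i$ to $R'_i$ gives an edge of $K_i(R_{-i})$, then $c(R_i,\cdot)$ and $c(R'_i,\cdot)$ are constant. In particular, the core $K_i=K_i(R_{-i})$ does not depend on $R_{-i}$.}

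First let $R'_{-i}$ arise from $R_{-i}$ by one step of an agent $j$. Put $u=c(R_i,R_{-i})$ and $v=c(R'_i,R_{-i})$, with outcomes $x$ and $y$. By Step 1, all outcomes on the square of the two steps are in $\{x,y\}$. We claim that the step of $j$ changes the outcome neither at $R_i$ nor at $R'_i$, so that it does not change the cell either.

\underline{Case 1}: The step of $j$ does not reverse $\{x,y\}$. Then the claim follows from (F2).

\underline{Case 2}: The step of $j$ reverses $\{x,y\}$. The vertex $u$ has a second neighbor $v'$ in the core, and $\lambda(v')\neq y$. By (C1), the step of $j$ does not reverse $\{x,\lambda(v')\}$. Case 1, applied to a step of $i$ that gives the edge $uv'$, shows that $x\in O_i(R'_{-i})$. In the same way, $y\in O_i(R'_{-i})$. So $x$ and $y$ belong to both option sets. By (F1), each of $R_i$ and $R'_i$ obtains its preferred one of $x$ and $y$, both at $R_{-i}$ and at $R'_{-i}$. This proves the claim.

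The claim applies to every edge of $K_i(R_{-i})$. Hence this graph is a subgraph of $G_i(R'_{-i})$, and therefore of $K_i(R'_{-i})$. By (C2), we can repeat the argument along a sequence of steps leading to an arbitrary $R'_{-i}$.

\textit{Step 3: At most one agent has a non-empty core.}

If $K_k$ is non-empty, Step 2 gives a preference $R_k$ for which $c(R_k,\cdot)$ is constant. When $k$ reports $R_k$, the graph $G_j(R_{-j})$ of any $j\neq k$ is a single vertex. Since $K_j$ does not depend on $R_{-j}$, it is empty.

Let $K$ be the non-empty core if there is one, and let $K$ be empty otherwise.

\textit{Step 4: Every cycle of $G$ lies in $K$.}

The \emph{odd set} of a walk is the set of edges of $G$ that its sequence of cells crosses an odd number of times. The odd set of a concatenation is the symmetric difference of the odd sets of its parts.

Consider first a walk of a single agent $i$ that starts and ends in the same cell. Its odd set is a subgraph of some $G_i(R_{-i})$ in which all degrees are even. So it is contained in $K_i$, and hence in $K$.

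Consider next a walk that returns to its initial profile. By Step 1, a walk around a square has an empty odd set. We may thus exchange two consecutive moves of different agents without changing the odd set. After finitely many exchanges, the moves of agent 1 come first, then those of agent 2, and so on. Each agent returns to her initial preference, so the walk is now a concatenation of closed walks of single agents. Its odd set is therefore contained in $K$.

Finally, let $Z$ be a cycle of $G$, and choose a move for each of its edges, following the cycle. The end of each move and the start of the next lie in the same cell, so a chain of linked profiles joins them. By (C2), each link can be replaced by a walk of a single agent, which starts and ends in that cell. This produces a closed walk. The edge set of $Z$ is the symmetric difference of the odd set of this closed walk and the odd sets of the inserted walks. All of these are contained in $K$.

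\textit{Step 5: We identify the hub.}

If $K$ is empty, $G$ is a tree by Step 4, and there will be no hub. Suppose that $K=K_k$ is non-empty, and let $H$ be its vertex set. Then $|H|\geq3$. The graph $K$ is connected, because a path in $G_k(R_{-k})$ between two of its components could be added to it. By Step 4, $G$ consists of $K$ and of disjoint trees rooted at the elements of $H$. Let $\pi(w)\in H$ be the root of the tree that contains the cell $w$.

By Step 2, $H$ is contained in $G_k(R_{-k})$ for every $R_{-k}$. So $\lambda$ is injective on $H$ and $\lambda(H)\subseteq O_k(R_{-k})$. By (F1), agent $k$ can rank each element of $\lambda(H)$ first in $\lambda(H)$. We claim that, at every profile $R$,
\begin{equation}
\lambda(\pi(c(R)))\text{ is the best element of }\lambda(H)\text{ according to }R_k.
\end{equation}
Let $u=\pi(c(R))$, and suppose that $\lambda(v)\,P_k\,\lambda(u)$ for some $v\in H$. Choose $R'_k$ with $c(R'_k,R_{-k})=v$. By (F1), $\lambda(v)\,P'_k\,\lambda(u)$. By (C2), there is a walk of agent $k$ from $R$ to $(R'_k,R_{-k})$ along which she always prefers $\lambda(v)$ to $\lambda(u)$. Since $\lambda(v)$ is one of her options, the outcome is never $\lambda(u)$. But the cells of this walk lead from the tree rooted at $u$ to $v$, so they include $u$. This contradiction proves (1).

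\textit{Step 6: Each edge outside $K$ is decided by a committee.}

Let $uv$ be such an edge, and put $x=\lambda(u)$ and $y=\lambda(v)$. Removing the edge splits $G$ into the side of $u$ and the side of $v$. Let $S(R)=\{i\in N(x,y):x\,P_i\,y\}$. We claim that if $c(R)$ is on the side of $u$ and $S(R)\subseteq S(R')$, then $c(R')$ is on the side of $u$.

An agent who ranks $x$ and $y$ in the same way at $R$ and $R'$ can, by (C2), go from $R_i$ to $R'_i$ without reversing the pair. Every other agent has $y\,P_i\,x$ and $x\,P'_i\,y$. Her graph is connected, so it has a step that reverses the pair. By the second part of (C2), she can go from $R_i$ to $R'_i$ reversing the pair only at this step. Hence there is a walk from $R$ to $R'$ in which no move changes $x\,P_i\,y$ into $y\,P_i\,x$. A move that leaves the side of $u$ goes from $u$ to $v$, and by (F2) it makes exactly this change. So the walk stays on the side of $u$, which proves the claim.

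Assign to the edge $uv$ the family of all sets $S(R)$ such that $c(R)$ is on the side of $u$. Every subset of $N(x,y)$ equals $S(R)$ for some $R$, and both sides contain profiles. By the claim, this family is a committee on $\{x,y\}$, and
\begin{equation}
x\text{ beats }y\text{ in this committee at }R\iff c(R)\text{ is on the side of }u.
\end{equation}

\textit{Step 7: We obtain a voting graph.}

Let $\Gamma$ arise from $G$ by adding all missing edges between vertices of $H$, if there is a hub. Assign to each edge $uv$ within $H$ the committee on $\{\lambda(u),\lambda(v)\}$ dictated by $k$. We say that a cell \emph{wins} an incident edge if its outcome beats the other outcome in the committee of that edge. By (1) and (2), at each profile $R$ the cell $c(R)$ wins all its edges.

Consider two edges $uv$ and $u'v$ that are not both in the hub, say $uv$ is not. Suppose that $u$ wins $uv$ at $R$. By (2), $c(R)$ is on the side of $u$. If $u'v$ is not in the hub, then $c(R)$ is on the side of $v$ of that edge, and $v$ wins it by (2). If $u'v$ is in the hub, then $\pi(c(R))=v$, and $v$ wins it by (1). So $v$ never loses both edges. By Lemma 1, the two committees are compatible.

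It remains to show that $\lambda$ is injective. Let $c(R)\neq c(R')$, and take a shortest path in $\Gamma$ between these cells. No two consecutive edges of it are in the hub. The cell $c(R)$ wins the first edge at $R$, and $c(R')$ wins the last edge at $R'$. Apply Lemma 2 to the outcomes along the path. It gives an agent $i$ with $f(R)\,P_i\,f(R')$, so $f(R)\neq f(R')$.

We may therefore identify the cells with the elements of $\Omega$. Then $\Gamma$ is a voting graph on $\Omega$, and $f(R)$ beats all its neighbors at every $R$. By Proposition 2, $f$ is the rule of $\Gamma$. \qed

\subsection*{Proof of Theorem 1}

Proposition 3 shows that (i) implies (iv), and Proposition 2 that (iv) implies (iii). Assume (iii), and suppose that a coalition $S$ changes the outcome from $x$ to $y\neq x$. The agent given by preference reversal has changed her report, so she is in $S$, and she prefers $x$ to $y$. Hence (ii) holds. Finally, (i) is a special case of (ii). \qed

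\subsection*{Proof of Corollary 1}

Let $i\in M(x,y,z)$ and $j\in N(x,y)$ with $i\neq j$. On the path $x,y,z$, let $x$ beat $y$ if both $i$ and $j$ prefer it, and let $i$ dictate $\{z,y\}$. This is a voting graph, so its rule is SP and has three outcomes. The outcome depends on the reports of both $i$ and $j$, so the rule is not dictatorial.

Conversely, suppose that there are no such agents, and let $f$ be SP with $|\Omega|\geq3$. Take a voting graph for $f$, and two edges $\{x,y\}$ and $\{z,y\}$ that are not both in the hub. By compatibility, there is $i\in M(x,y,z)=M(z,y,x)$. Our assumption gives $N(x,y)=N(z,y)=\{i\}$, so $i$ dictates both edges. Two edges of the hub also have a common dictator. The graph is connected and a committee has at most one dictator, so one agent dictates all edges. Then $f$ depends only on her preference, and by SP it selects her best alternative in $\Omega$. \qed

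\subsection*{Proof of Corollary 2}

Let $R$ and $R'$ agree outside $B$ and have different outcomes. Apply Lemma 2 to a shortest path $x_0,\dots,x_m$ between the outcomes. The resulting agent has different preferences at $R$ and $R'$, so she belongs to $B$. If $m\geq2$, she also belongs to $M(x_0,x_1,x_2)$, which is excluded. So $m=1$. Three pairwise adjacent vertices exist only in the hub. \qed

\subsection*{Proof of Corollary 3}

Let $i\in M(x,y,z)$. By Lemma 3, she can rank each of the three alternatives first among them, and she can rank $x$ and $z$ last, but not $y$. Agents in $U$ can rank any of the three last. Agents in $D$ never rank the middle one first, and agents in $A$ never rank it last. Hence $M(x,y,z)=A\cap N(x,y)\cap N(z,y)$ if $y$ lies strictly between $x$ and $z$, and $M(x,y,z)=\emptyset$ otherwise.

It follows that (i) says that the path $x_1,\dots,x_m$ is a voting graph, and (ii) describes its rule. Since dictatorships are SP, all the stated rules are SP.

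Conversely, let $f$ be SP and take a voting graph for it. Suppose that it has a hub $H$ with dictator $k$. Then $k\notin D$, because she can rank the middle one of three elements of $H$ first. If an edge is attached to the hub, compatibility requires $k$ to be single-peaked on a triple. So if $k\in U$, the graph is the hub itself and $f$ is her dictatorship. If $k\in A$, delete all edges of the hub except those between consecutive elements of $H$. Any two remaining hub edges that meet are compatible, because $k$ dictates both and is single-peaked on their triple. The result is a voting graph without a hub. It has the same rule, as $f(R)$ still beats all its neighbors.

We may thus assume that the graph is a tree. By compatibility, each vertex lies strictly between any two of its neighbors. So the tree is the path through $\Omega$ in increasing order, and (i) and (ii) hold. \qed

\subsection*{Proof of Corollary 4}

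The domain is pairwise connected by Proposition 1. Every alternative can be a peak and can be a dip. Hence $N(x,y)=N$, and no single-dipped agent belongs to any $M(x,y,z)$. If $y$ lies on every path of the network from $x$ to $z$, every connected set that contains $x$ and $z$ contains $y$. Then $M(x,y,z)=A$. If some path from $x$ to $z$ avoids $y$, a single-peaked preference that begins with this path ranks $y$ below both. Then $M(x,y,z)=\emptyset$. Theorem 1 now gives the result. \qed

\subsection*{Proof of Corollary 5}

The domain is pairwise connected by Proposition 1. If $x,y,z$ are not collinear, the affine map
\[
\theta\mapsto\big(\|\theta-x\|^2-\|\theta-y\|^2,\ \|\theta-z\|^2-\|\theta-y\|^2\big)
\]
is onto $\mathbb{R}^2$. So $y$ is the nearest of the three on an open set of locations and the farthest on another, and $M(x,y,z)=\emptyset$. Therefore, in a voting graph, two edges that meet and are not both in the hub lie on one straight line.

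If the graph is a hub, the rule is dictatorial. If an edge $\{x,y\}$ is attached to a hub at $y$, the whole hub lies on the line through $x$ and $y$. In that case, and also when there is no hub, collinearity propagates along the remaining edges to all vertices. \qed

\section*{References}
\begingroup\small\setlength{\parskip}{2pt}

Achuthankutty, G. and S. Roy (2018): ``Dictatorship on top-circular domains,'' \emph{Theory and Decision}, 85, 479--493.

Alcalde-Unzu, J., O. Gallo, and M. Vorsatz (2024): ``Strategy-proofness with single-peaked and single-dipped preferences,'' arXiv:2303.05781.

Alcalde-Unzu, J. and M. Vorsatz (2018): ``Strategy-proof location of public facilities,'' \emph{Games and Economic Behavior}, 112, 21--48.

Alcalde-Unzu, J. and M. Vorsatz (2023): ``The structure of strategy-proof rules,'' arXiv:2304.12843.

Barber\`a, S. (2011): ``Strategyproof social choice,'' \emph{Handbook of Social Choice and Welfare}, 2, 731--831.

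Barber\`a, S., D. Berga, and B. Moreno (2010): ``Individual versus group strategy-proofness: When do they coincide?'' \emph{Journal of Economic Theory}, 145, 1648--1674.

Barber\`a, S., D. Berga, and B. Moreno (2012): ``Domains, ranges and strategy-proofness: the case of single-dipped preferences,'' \emph{Social Choice and Welfare}, 39, 335--352.

Barber\`a, S., J. Mass\'o, and A. Neme (1997): ``Voting under constraints,'' \emph{Journal of Economic Theory}, 76, 298--321.

Barber\`a, S. and B. Peleg (1990): ``Strategy-proof voting schemes with continuous preferences,'' \emph{Social Choice and Welfare}, 7, 31--38.

Barber\`a, S., H. Sonnenschein, and L. Zhou (1991): ``Voting by committees,'' \emph{Econometrica}, 59, 595--609.

Baryshnikov, Y. (1993): ``Unifying impossibility theorems: a topological approach,'' \emph{Advances in Applied Mathematics}, 14, 404--415.

Chatterji, S., S. Roy, S. Sadhukhan, A. Sen, and H. Zeng (2022): ``Probabilistic fixed ballot rules and hybrid domains,'' \emph{Journal of Mathematical Economics}, 100; arXiv:2105.10677.

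Chatterji, S., R. Sanver, and A. Sen (2013): ``On domains that admit well-behaved strategy-proof social choice functions,'' \emph{Journal of Economic Theory}, 148, 1050--1073.

Chatterji, S. and H. Zeng (2023): ``A taxonomy of non-dictatorial unidimensional domains,'' \emph{Games and Economic Behavior}, 137; arXiv:2201.00496.

Eliaz, K. (2004): ``Social aggregators,'' \emph{Social Choice and Welfare}, 22, 317--330.

Feigenbaum, I. and J. Sethuraman (2015): ``Strategyproof mechanisms for one-dimensional hybrid and obnoxious facility location models,'' \emph{Workshops at the Twenty-Ninth AAAI Conference on Artificial Intelligence}.

Gallo, O. (2024): ``Anonymity and strategy-proofness on a domain of single-peaked and single-dipped preferences,'' arXiv:2410.03387.

Gibbard, A. (1973): ``Manipulation of voting schemes: a general result,'' \emph{Econometrica}, 41, 587--601.

Kumar, U., S. Roy, A. Sen, S. Yadav, and H. Zeng (2021a): ``Local-global equivalence in voting models: A characterization and applications,'' \emph{Theoretical Economics}, 16, 1195--1220.

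Kumar, U., S. Roy, A. Sen, S. Yadav, and H. Zeng (2021b): ``Local global equivalence for unanimous social choice functions,'' \emph{Games and Economic Behavior}, 130, 299--308.

Manjunath, V. (2014): ``Efficient and strategy-proof social choice when preferences are single-dipped,'' \emph{International Journal of Game Theory}, 43, 579--597.

Mass\'o, J. and I. Moreno de Barreda (2011): ``On strategy-proofness and symmetric single-peakedness,'' \emph{Games and Economic Behavior}, 72, 467--484.

Moulin, H. (1980): ``On strategy-proofness and single peakedness,'' \emph{Public Choice}, 35, 437--455.

Nehring, K. and C. Puppe (2007): ``The structure of strategy-proof social choice. Part I: General characterization and possibility results on median spaces,'' \emph{Journal of Economic Theory}, 135, 269--305.

\"Ozt\"urk, M., H. Peters, and T. Storcken (2014): ``On the location of public bads: strategy-proofness under two-dimensional single-dipped preferences,'' \emph{Economic Theory}, 56, 83--108.

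Peters, H., S. Roy, and S. Sadhukhan (2021): ``Unanimous and strategy-proof probabilistic rules for single-peaked preference profiles on graphs,'' \emph{Mathematics of Operations Research}, 46, 811--833.

Reffgen, A. (2015): ``Strategy-proof social choice on multiple and multi-dimensional single-peaked domains,'' \emph{Journal of Economic Theory}, 157, 349--383.

Sato, S. (2013): ``A sufficient condition for the equivalence of strategy-proofness and nonmanipulability by preferences adjacent to the sincere one,'' \emph{Journal of Economic Theory}, 148, 259--278.

Satterthwaite, M. A. (1975): ``Strategy-proofness and Arrow's conditions: Existence and correspondence theorems for voting procedures and social welfare functions,'' \emph{Journal of Economic Theory}, 10, 187--217.

Schummer, J. and R. V. Vohra (2002): ``Strategy-proof location on a network,'' \emph{Journal of Economic Theory}, 104, 405--428.

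Sen, A. K. (1966): ``A possibility theorem on majority decisions,'' \emph{Econometrica}, 34, 491--499.

\endgroup
\end{document}
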